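\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,dsfont}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Fully contextual quantum correlations with the fewest
measurements: a Kochen-Specker set of four bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum correlations are fully contextual when they violate a
non-contextuality inequality as much as any probabilistic theory can.
We construct four measurements on six qubits for which this happens in
every state. Four is the smallest possible number, and the
construction answers the open question of whether a Kochen-Specker set
can be covered by four contexts. For every $n\geq4$ we then give $n$
measurements on $6\lceil\log_2n\rceil$ qubits with quantum value $n$
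in every state and non-contextual bound $3$. This bound is the lowest
possible, and the number of qubits is asymptotically within a factor
of two of the minimum. Finally, we reduce the state-dependent test
with three measurements from 57 events in dimension 37 to 39 events in
dimension 25, and prove that the least number of qubits for such a
test is five. All results are analytic.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
A non-contextual hidden variable (NCHV) theory gives each projector a
value that is independent of what else is measured with it. Kochen and
Specker (KS) proved that quantum mechanics (QM) has no such
description~\cite{ks}. For some inequalities obeyed by NCHV theories,
QM even reaches the largest value allowed to generalized probabilistic
(GP) theories, and the correlations are then called fully
contextual~\cite{amselem}. It is natural to ask how few measurements
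can produce these correlations, and how far below the quantum value
the NCHV bound can lie.

State-dependent tests of this kind include the twin inequality of
Cabello, with five measurements~\cite{twin}, and the inequality of
Nagali {\em et al.}~\cite{nagali}. Singh, Singh, Dorai and Arvind
implemented both with nuclear spins~\cite{singh}. The ratios of the
quantum value to the NCHV bound are $5/4$ and $7/6$, and the
violations are lost when the state is rotated far enough. The
Greenberger-Horne-Zeilinger (GHZ) argument~\cite{mermin} has four
measurements and ratio $4/3$. Liu {\em et al.}~\cite{liu} reached the
minimum of three measurements, with ratio $3/2$, using 57 events in
dimension 37. They left open whether fewer events or dimensions
suffice.

State-independent tests are built from KS sets, which need at least 18
rays~\cite{xu,bu}. The 40 rays of Mermin's
star~\cite{mermin,kernaghan} fall into five bases and give the value
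$5$ against an NCHV bound of $4$. The 21 rays of Lison\v{e}k {\em et
al.}~\cite{lisonek} give $7/2$ against $3$. Liu {\em et al.} note that
all known KS sets take at least five contexts to cover, and describe
the existence of one covered by four as a long-standing open
question~\cite{liu}. We count measurements as they do, by the number
of contexts that together contain all the events. Orthogonality
relations between different contexts also enter the NCHV bound, and
are not counted as further measurements.

In this paper we construct a KS set made of four orthonormal bases. We
then extend it to any number $n$ of bases while keeping the NCHV bound
at $3$. The resulting ratio $n/3$ is the largest possible for $n$
complete measurements. The same vectors give a superlinear lower bound
in the first case of Erd\H{o}s's problem on nearly orthogonal
vectors~\cite{furedi,alonszegedy,balla} beyond the one solved by
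Rosenfeld~\cite{rosenfeld}. We also lower both the number of events
and the dimension of the three-measurement test. The results are
compared with earlier tests in Table~\ref{tab:compare}. The work is
theoretical, and no experiment or simulation is reported.

Section~\ref{sec:four} sets up the inequalities, gives the four bases
and expresses them through Pauli operators. Section~\ref{sec:many}
treats $n$ bases and bounds the dimension from below.
Section~\ref{sec:three} gives the test with three measurements, and
Section~\ref{sec:concl} closes with some remarks.

\begin{table}[t]
\caption{Fully contextual tests written in the form of
Eqn.~(\ref{eq:general}). The QM and GP values equal the number $n$ of
measurements, and $\alpha$ is the NCHV bound. The last column says
whether the value $n$ is reached by every state.}
\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
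\hline
Test & ~$n$~ & ~$\alpha$~ & Dimension & All states\\
\hline
Twin inequality~\cite{twin,singh} & 5 & 4 & 6 & no\\
GHZ~\cite{mermin} & 4 & 3 & 8 & no\\
Liu {\em et al.}~\cite{liu} & 3 & 2 & 37 & no\\
Section~\ref{sec:three} & 3 & 2 & 25 & no\\
\hline
Mermin's star~\cite{mermin,kernaghan} & 5 & 4 & 8 & yes\\
Section~\ref{sec:four} & 4 & 3 & 64 & yes\\
Section~\ref{sec:many} & $n$ & 3 & $<(2n)^6$ & yes\\
\hline
\end{tabular}
\end{table}

\section{Fully contextual correlations from four measurements in a
64-dimensional Hilbert space}
\label{sec:four}
We begin by recalling the form of the inequalities and showing that a
state-independent test needs four measurements. We then write down
four that suffice, and give their Pauli decomposition and readout
circuit.

A measurement, or context, $\mathcal{M}_r$ is a set of mutually
orthogonal nonzero projectors on a Hilbert space of finite dimension
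$d$. Its members are called events, and it is complete if they sum to
$\mathds{1}$. A projector that occurs in several measurements is
counted as one event in each. For $n$ measurements let
\begin{equation}
\mathcal{S}_n=\sum_{r=1}^{n}\sum_{\Pi\in\mathcal{M}_r}P(\Pi=1).
\end{equation}
In the graph-theoretic approach~\cite{csw}, an NCHV model is a mixture
of assignments of $0$ or $1$ to the projectors in which no two
orthogonal projectors are both $1$. In a GP theory the probabilities
within a context sum to at most one. Hence
\begin{equation}
\mathcal{S}_n\overset{\text{NCHV}}{\leq}\alpha
\overset{\text{GP}}{\leq}n,
\label{eq:general}
\end{equation}
where $\alpha$ is the largest number of pairwise non-orthogonal
events. If $\alpha<n$ and a state gives $\mathcal{S}_n=n$, every
component of a convex decomposition of its correlations must also give
$n$. No component is then non-contextual, and the correlations are
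fully contextual. The quantity $\mathcal{K}$ of Ref.~\cite{singh} is
$\mathcal{S}_5/2$ for a scenario with $\alpha=4$.

The value $\mathcal{S}_n=n$ holds in every state exactly when all the
measurements are complete. For any three complete measurements,
\begin{equation}
\sum_{\Pi\in\mathcal{M}_1}\sum_{\Pi'\in\mathcal{M}_2}
\sum_{\Pi''\in\mathcal{M}_3}\Tr[\Pi\,\Pi'\,\Pi'']=d\neq0.
\label{eq:three}
\end{equation}
Some term is nonzero, and by cyclicity of the trace its three
projectors are pairwise non-orthogonal. The same argument applies to
one or two measurements, so $\alpha\geq\min(n,3)$. A state-independent
fully contextual test of the form~(\ref{eq:general}) must therefore
have $n\geq4$ and $\alpha\geq3$. We now show that both limits are
reached: there are four complete measurements with
\begin{equation}
\mathcal{S}_4\overset{\text{NCHV}}{\leq}3
\overset{\text{QM, GP}}{\leq}4 .
\label{eq:s4}
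\end{equation}

Take six qubits, one for each unordered pair $rs$ from $\{1,2,3,4\}$.
A computational basis state is labeled by six bits $x_{rs}=x_{sr}$,
and bits are added modulo two. For a given $r$, let $y=(y_1,y_2,y_3)$
be the three bits $x_{rs}$, in increasing order of $s$, and let $z$ be
the other three bits. The measurement $\mathcal{M}_r$ consists of the
projectors onto the 64 vectors
\begin{equation}
\ket{v^r_{z,abc}}=\frac{1}{\sqrt8}\sum_{y}(-1)^{f(y)}\ket{y}\ket{z},
\label{eq:vec}
\end{equation}
where $z\in\{0,1\}^3$, $a,b,c\in\{0,1\}$ and
\begin{align}
f(y)={}&a(y_1+y_3)+b(y_2+y_3)\nonumber\\
&+c(y_1y_2+y_1y_3+y_2y_3)+\epsilon_ry_3,
\end{align}
with $\epsilon_1=\epsilon_2=\epsilon_3=0$ and $\epsilon_4=1$.

The three expressions multiplying $a$, $b$ and $c$ determine $y$.
Indeed, the first two fix $y$ up to flipping all its bits, and the
third is the majority bit, which that flip changes. For fixed $z$, the
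eight vectors are thus the rows of a Hadamard transform whose columns
have been permuted and multiplied by signs. Vectors with different $z$
have disjoint supports. Each $\mathcal{M}_r$ is therefore complete,
and $\mathcal{S}_4=4$ in every state.

To find the NCHV bound, let $D_jf$ be the change in $f$ when $y_j$ is
flipped:
\begin{subequations}
\label{eq:der}
\begin{align}
D_1f&=a+c(y_2+y_3),\\
D_2f&=b+c(y_1+y_3),\\
D_3f&=a+b+\epsilon_r+c(y_1+y_2).
\end{align}
\end{subequations}
For every vector of $\mathcal{M}_r$ and every $y$,
\begin{equation}
D_1f+D_2f+D_3f=\epsilon_r.
\label{eq:parity}
\end{equation}

Suppose that four of the vectors are pairwise non-orthogonal. There is
then one, $\ket{v^r}$, from each basis. The support of $\ket{v^r}$ is
defined by fixing the three bits whose labels do not contain $r$. If
$\{r,s,t,u\}=\{1,2,3,4\}$, the bit $x_{tu}$ is fixed by $\ket{v^r}$
and $\ket{v^s}$ and by neither of the other two. These two vectors fix
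it to the same value, since their supports would otherwise be
disjoint. The six values form a string $p$ that lies in all four
supports.

The supports of $\ket{v^r}$ and $\ket{v^s}$ share exactly two strings,
namely $p$ and $p$ with the bit $x_{rs}$ flipped. Let $h_{rs}$ be the
change in the function $f$ of $\ket{v^r}$ between these strings. Then
\begin{equation}
\ip{v^r}{v^s}=\pm\frac18\left[1+(-1)^{h_{rs}+h_{sr}}\right],
\end{equation}
so non-orthogonality requires $h_{rs}=h_{sr}$. The sum of all twelve
$h_{rs}$ is then even. On the other hand, Eqn.~(\ref{eq:parity})
evaluated at $p$ gives
\begin{equation}
\sum_{r}\sum_{s\neq r}h_{rs}=\sum_r\epsilon_r=1\pmod 2.
\end{equation}
This contradiction proves $\alpha=3$, and with it
Eqn.~(\ref{eq:s4}).

A KS assignment would select one vector from each basis with no two
orthogonal. The 256 vectors of Eqn.~(\ref{eq:vec}) are therefore a KS
set covered by four contexts, as sought in Ref.~\cite{liu}. The last
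step is a parity argument in the manner of Mermin~\cite{mermin}. The
difference is that $h_{rs}$ is not the value of an observable shared
by two contexts. It depends on $p$, which is determined only by
several outcomes together.

The projectors have a simple form in terms of Pauli operators, because
the vectors are graph states~\cite{hein} up to signs and spectator
qubits. For the measurement $\mathcal{M}_r$, number the qubits
carrying $y$ as $1,2,3$ and those carrying $z$ as $4,5,6$. By
Eqn.~(\ref{eq:der}), $\ket{v^r_{z,abc}}$ is fixed by the three
commuting operators
\begin{subequations}
\begin{align}
A_1&=(-1)^{a}\,\sigma_{1x}(\sigma_{2z}\sigma_{3z})^c,\\
A_2&=(-1)^{b}\,\sigma_{2x}(\sigma_{1z}\sigma_{3z})^c,\\
A_3&=(-1)^{a+b+\epsilon_r}\,\sigma_{3x}(\sigma_{1z}\sigma_{2z})^c,
\end{align}
\end{subequations}
and its projector is
\begin{equation}
\frac{1}{64}\prod_{j=1}^3(\mathds{1}+A_j)
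\left(\mathds{1}+(-1)^{z_j}\sigma_{(j+3)z}\right).
\end{equation}
The whole measurement is mapped onto a $z$ readout by
\begin{equation}
U_r=H_1H_2H_3\;{\rm TOF}\;{\rm CNOT}_{31}\,{\rm CNOT}_{32}\;
\sigma_{3z}^{\epsilon_r}.
\end{equation}
Here $H_j$ is a Hadamard gate, both CNOT gates are controlled by qubit
3, and TOF is a Toffoli gate with target 3. The first gate removes the
term $\epsilon_ry_3$. The next three replace $y$ by the expressions
multiplying $a,b,c$, since $y_3+(y_1+y_3)(y_2+y_3)$ is the majority
bit. Hence $U_r\ket{v^r_{z,abc}}=\ket{abc}\ket{z}$.

In contrast to the tests of Ref.~\cite{singh}, neither rotating nor
mixing the state changes the violation, and no pseudopure state has to
be prepared. The experimental burden lies in the orthogonality
relations between different bases. As in Refs.~\cite{cabello16,liu},
imperfect orthogonality is accounted for by subtracting from
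$\mathcal{S}_4$ the probability $P(\Pi=1,\Pi'=1)$ for each nominally
orthogonal pair. The bound $3$ then holds for all assignments of $0$
and $1$, and the ideal quantum value remains $4$.

\section{Fully contextual correlations from $q$ measurements in a
$q^6$-dimensional Hilbert space}
\label{sec:many}
In this section we increase the number of measurements without raising
the NCHV bound, and then show that the dimension must grow at least as
the cube of their number. For every $n\geq4$ we construct $n$ complete
measurements on $6\lceil\log_2n\rceil$ qubits with
\begin{equation}
\mathcal{S}_n\overset{\text{NCHV}}{\leq}3
\overset{\text{QM, GP}}{\leq}n .
\label{eq:sn}
\end{equation}
By Eqn.~(\ref{eq:three}) the bound $3$ cannot be lowered. Since
measurements can be discarded, it is enough to treat $n=q=2^k$ with
$k\geq2$.

Let $\mathbb{F}$ be the field with $q$ elements, and let
$\chi(\tau)=(-1)^{{\rm tr}\,\tau}$, where tr is the trace from
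$\mathbb{F}$ to $\{0,1\}$. We use two standard facts. Squaring is an
additive bijection of $\mathbb{F}$, and $\sum_\tau\chi(h\tau)$ equals
$q$ for $h=0$ and vanishes otherwise.

Label the computational basis of $6k$ qubits by the $q^6$ homogeneous
quadratic polynomials in $X_0,X_1,X_2$ over $\mathbb{F}$. For
$y\in\mathbb{F}^3$ and $r\in\mathbb{F}$ define
\begin{equation}
\begin{gathered}
L_y=y_0X_0+y_1X_1+y_2X_2,\\
e_r=(1,r,r^2),\qquad \ell_r=L_{e_r}.
\end{gathered}
\end{equation}
Any three of the forms $\ell_r$ are linearly independent, by the
Vandermonde determinant. The polynomials $\ell_rL_y$ form a
three-dimensional subspace $V_r$. Choose a representative $o$ in each
of its $q^3$ cosets. The measurement $\mathcal{M}_r$, for
$r\in\mathbb{F}$, is given by the real vectors
\begin{equation}
\ket{v^r_{o,abc}}=q^{-3/2}\sum_{y\in\mathbb{F}^3}
\chi\big(f(y)\big)\ket{o+\ell_rL_y},
\label{eq:vecq}
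\end{equation}
where $a,b,c\in\mathbb{F}$ and
\begin{equation}
f(y)=ay_0+by_2+c\,(y_1^2+y_0y_2)+r^3y_1 .
\end{equation}
The map $y\mapsto(y_0,y_2,y_1^2+y_0y_2)$ is a bijection of
$\mathbb{F}^3$, so the $q^3$ vectors on each coset are orthonormal.
Each $\mathcal{M}_r$ is thus complete, and $\mathcal{S}_q=q$ in every
state.

Although $f$ is quadratic, it is affine along every direction $e_s$.
In $f(y+\tau e_s)$ the coefficient of $\tau^2$ is $c(s^2+s^2)=0$,
which leaves
\begin{equation}
f(y+\tau e_s)=f(y)+\tau\left(B+Cs^2+r^3s\right).
\label{eq:slope}
\end{equation}
Here $B=a+cy_2$ and $C=b+cy_0$ do not depend on $s$.

Suppose that four vectors $\ket{v^r}$ are pairwise non-orthogonal.
They belong to four different bases, with labels forming a set
$R\subseteq\mathbb{F}$. Below, $r,s,t,u$ denote the elements of $R$ in
any order. The six products $\ell_r\ell_s$ are a basis of the
quadratic polynomials. To see this, evaluate them at a nonzero point
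where $\ell_t$ and $\ell_u$ vanish. Neither $\ell_r$ nor $\ell_s$
vanishes there, so $\ell_r\ell_s$ is the only product that survives,
and the six are linearly independent.

Let $x_{rs}$ be the coordinates in this basis. The space $V_r$ is
spanned by $\ell_r\ell_s$, $\ell_r\ell_t$ and $\ell_r\ell_u$, so the
support of $\ket{v^r}$ is defined by fixing $x_{st}$, $x_{su}$ and
$x_{tu}$. As in Section~\ref{sec:four}, each coordinate is fixed by
exactly two of the vectors, and they must agree on its value. The four
supports therefore contain a common polynomial $p$. Those of
$\ket{v^r}$ and $\ket{v^s}$ meet exactly in the line
$\{p+\tau\ell_r\ell_s:\tau\in\mathbb{F}\}$.

In the sum defining $\ket{v^r}$, moving along this line changes $y$ to
$y+\tau e_s$. Let $B_r$ and $C_r$ be the constants of
Eqn.~(\ref{eq:slope}) for $\ket{v^r}$ at $p$, and put
\begin{equation}
h_{rs}=B_r+C_rs^2+r^3s .
\label{eq:h}
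\end{equation}
Then
\begin{equation}
\ip{v^r}{v^s}=\pm q^{-3}\sum_\tau\chi\big(\tau(h_{rs}+h_{sr})\big),
\label{eq:overlapq}
\end{equation}
and non-orthogonality again requires $h_{rs}=h_{sr}$.

We now replace the parity count by a weighted sum. The weights
$\omega_{rs}=(t+u)^2$ are symmetric in $r$ and $s$, so in
characteristic two
\begin{equation}
\sum_{r\in R}\sum_{s\neq r}\omega_{rs}h_{rs}=0 .
\label{eq:zero}
\end{equation}
For fixed $r$, the weights satisfy
\begin{subequations}
\begin{align}
\omega_{rs}+\omega_{rt}+\omega_{ru}&=0,\\
\omega_{rs}s^2+\omega_{rt}t^2+\omega_{ru}u^2&=0,\\
\omega_{rs}s+\omega_{rt}t+\omega_{ru}u&=\Delta_r,
\end{align}
\end{subequations}
with $\Delta_r=(s+t)(s+u)(t+u)$. In the first two lines every monomial
occurs twice. In the third, both sides are the sum of the six
monomials of the form $st^2$. The constants $B_r$ and $C_r$ therefore
drop out when Eqn.~(\ref{eq:h}) is inserted, and the left side of
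Eqn.~(\ref{eq:zero}) equals
\begin{equation}
\sum_{r\in R}r^3\Delta_r=\prod_{\{r,s\}\subset R}(r+s)\neq0 .
\end{equation}
The equality is the expansion of the $4\times4$ Vandermonde
determinant along its column of cubes. This contradicts
Eqn.~(\ref{eq:zero}) and proves Eqn.~(\ref{eq:sn}).

The construction has a consequence in geometry. Erd\H{o}s asked how
many nonzero vectors $\mathbb{R}^d$ can hold if every $j$ of them
include an orthogonal pair~\cite{furedi}. The answer for $j=3$ is
$2d$~\cite{rosenfeld}, while Alon and Szegedy showed that it is
superlinear in $d$ when $j$ is large enough~\cite{alonszegedy}. Let
$N(d)$ be the answer for $j=4$. Balla, Letzter and Sudakov proved
$N(d)=O(d^{4/3})$~\cite{balla}, and we know of no earlier superlinear
lower bound. The calculation in Eqn.~(\ref{eq:overlapq}) shows that
vectors from different bases have overlap $0$ or $\pm q^{-2}$, so all
the rays in Eqn.~(\ref{eq:vecq}) are distinct. Hence
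\begin{equation}
N(q^6)\geq q^7,\qquad N(d)=\Omega(d^{7/6}),
\end{equation}
and superlinear growth begins exactly at $j=4$.

We turn to the lower bound on the dimension. It uses the third moment
of a Gram matrix, a device familiar from work on nearly orthogonal
vectors~\cite{rosenfeld,alonkahale,balla}. Consider first $m\geq3$
measurements with $\alpha\leq2$, not necessarily complete and with
projectors of any rank. We claim that if some state gives
$\mathcal{S}_m=m$, then
\begin{equation}
d\geq1+\frac{3\sqrt3}{2}\,m(m-1)(m-2).
\label{eq:lower}
\end{equation}

Any unit vector $\ket{\psi}$ in the support of the state satisfies
$\sum_{\Pi\in\mathcal{M}_r}\Pi\ket{\psi}=\ket{\psi}$ for each $r$. For
each event with $\Pi_i\ket{\psi}\neq0$, let $\ket{u_i}$ be this vector
normalized, and let $G$ be the Gram matrix of the $\ket{u_i}$.
Orthogonal projectors give orthogonal vectors, so any three of the
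$\ket{u_i}$ include an orthogonal pair. Since $G-\mathds{1}$ has zero
diagonal, both $G-\mathds{1}$ and its cube have zero trace. The
eigenvalues $\mu$ of $G$ thus obey
\begin{equation}
\sum_\mu\left[(\mu-1)^3-(\mu-1)\right]
=\sum_\mu\mu(\mu-1)(\mu-2)=0 .
\label{eq:moment}
\end{equation}
The nonzero eigenvalues of $G$ are those of
$\sum_i\ket{u_i}\bra{u_i}$, and there are at most $d$ of them. This
operator maps $\ket{\psi}$ to $\sum_i\Pi_i\ket{\psi}=m\ket{\psi}$, so
one eigenvalue contributes $m(m-1)(m-2)$ to Eqn.~(\ref{eq:moment}).
Each of the others contributes at least $-2/(3\sqrt3)$, the minimum of
the cubic on $\mu\geq0$. This proves Eqn.~(\ref{eq:lower}).

Now take $n$ complete measurements with $\alpha=3$. Following
Ref.~\cite{xu}, choose $\ket{\psi}$ in the range of one projector
$\Pi_0\in\mathcal{M}_n$, and keep the events of the other measurements
that do not annihilate $\ket{\psi}$. None of them is orthogonal to
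$\Pi_0$, so they have $\alpha\leq2$, and Eqn.~(\ref{eq:lower}) applies
with $m=n-1$. Any state-independent realization of Eqn.~(\ref{eq:sn})
therefore needs $3\log_2n-O(1)$ qubits, against the $6\log_2n+O(1)$
used above. For real rank-one projectors this order of growth also
follows from Ref.~\cite{balla}.

\section{Fully contextual correlations from three measurements in a
25-dimensional Hilbert space}
\label{sec:three}
When the state may be chosen, three measurements are enough. Liu {\em
et al.}~\cite{liu} realized
\begin{equation}
\mathcal{S}_3\overset{\text{NCHV}}{\leq}2
\overset{\text{QM, GP}}{\leq}3
\label{eq:s3}
\end{equation}
with 57 rays whose non-orthogonal pairs form the Perkel graph. Their
37-dimensional space takes six qubits to hold. Here we realize
Eqn.~(\ref{eq:s3}) with 39 real vectors in dimension 25, and then
examine the effect of rotating the state. Eqn.~(\ref{eq:lower}) with
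$m=3$ gives $d\geq1+9\sqrt3>16$, so five qubits are both necessary and
sufficient.

The vectors are $\ket{u_{r,j}}$, where $r=1,2,3$ labels the
measurement and is read cyclically, and $j$ is an integer modulo 13.
We specify them by their real symmetric Gram matrix $G$:
\begin{equation}
\ip{u_{r,j}}{u_{r,j'}}=\delta_{jj'},\qquad
\ip{u_{r,j}}{u_{r+1,j+t}}=w_r(t).
\end{equation}
With $T=\{1,3,9\}$ and $T'=\{2,5,6\}$, the only nonzero values of
$w_r$ are
\begin{subequations}
\begin{align}
w_r(0)&=1-3\beta_r &&(r=1,2),\\
w_r(t)&=\beta_r &&(r=1,2;\ t\in T),\\
w_3(t)&=1/3 &&(t\in T').
\end{align}
\end{subequations}
The constants are
\begin{equation}
\begin{aligned}
\beta_{1,2}&=\frac12\left[\lambda\pm
\sqrt{\left(\lambda-\tfrac13\right)\left(\tfrac23-\lambda\right)}
\right],\\
\lambda&=\frac{33-\sqrt{689}}{12}\approx0.5626 .
\end{aligned}
\end{equation}
Thus $\beta_1+\beta_2=\lambda$, and with $\kappa=\beta_1^2+\beta_2^2$,
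\begin{equation}
\kappa=\frac{\lambda}{2}-\frac19,\qquad
18\lambda^2-99\lambda+50=0 .
\label{eq:params}
\end{equation}

Three pairwise non-orthogonal vectors would come one from each
measurement. They would give $t_1+t_2+t_3=0$ modulo 13, with
$t_1,t_2\in\{0,1,3,9\}$ and $t_3\in T'$. But $t_1+t_2$ lies in
$\{0,1,2,3,4,5,6,9,10,12\}$, whereas $-t_3$ lies in $\{7,8,11\}$.
Hence $\alpha=2$.

To show that the vectors exist in $\mathbb{R}^{25}$, we must check
that $G$ is positive semidefinite of rank 25. Let
$\zeta=e^{2\pi i/13}$. A Fourier transform in $j$ splits $G$ into 13
blocks
\begin{equation}
G_k=\begin{pmatrix}
1&\hat w_1&\hat w_3^*\\
\hat w_1^*&1&\hat w_2\\
\hat w_3&\hat w_2^*&1
\end{pmatrix},\qquad
\hat w_r=\sum_tw_r(t)\zeta^{kt}.
\end{equation}
Writing $W=\sum_r|\hat w_r|^2$, we have
\begin{equation}
\det G_k=1-W+2\,{\rm Re}(\hat w_1\hat w_2\hat w_3).
\end{equation}
All entries of $G_0$ equal $1$, so its eigenvalues are $3,0,0$.

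For $k\neq0$ put $\eta=\sum_{t\in T}\zeta^{kt}$ and
$\xi=\sum_{t\in T'}\zeta^{kt}$. Then
$\hat w_r=1-3\beta_r+\beta_r\eta$ for $r=1,2$, and $\hat w_3=\xi/3$.
The sets $\pm T$ and $\pm T'$ partition the nonzero residues, so there
is a real number $g$, with $|g|\leq13$, such that
\begin{equation}
\eta+\eta^*=\frac{-1+g}{2},\qquad \xi+\xi^*=\frac{-1-g}{2}.
\end{equation}
Listing the sums and differences of elements of $T$ and $T'$ gives
\begin{equation}
\begin{aligned}
|\eta|^2&=3+\xi+\xi^*, & |\xi|^2&=3+\eta+\eta^*,\\
\eta\xi&=\eta+\xi+\xi^*, & \eta^2\xi&=\eta^*-2 .
\end{aligned}
\end{equation}
It follows that
\begin{align}
&W=\frac{41}{18}-\frac{13\lambda}{2}+13\kappa
+g\left(\frac1{18}+\frac{\lambda}{2}-2\kappa\right),\\
&2\,{\rm Re}(\hat w_1\hat w_2\hat w_3)
=-\frac16+\frac g6\left(\kappa-\lambda^2+2\lambda-1\right),
\end{align}
and therefore
\begin{align}
\det G_k={}&13\left(\frac\lambda2-\frac19-\kappa\right)\nonumber\\
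&+\frac{g}{18}\left(39\kappa-3\lambda^2-3\lambda-4\right).
\end{align}
By Eqn.~(\ref{eq:params}) the first bracket is zero, and the second
equals $-(18\lambda^2-99\lambda+50)/6=0$. Every block is thus
singular. The same substitution gives
\begin{equation}
W=\frac56+g\left(\frac5{18}-\frac\lambda2\right)<1,
\end{equation}
since the bracket is smaller than $0.004$ in modulus. The Hermitian
matrix $G_k$ has characteristic polynomial $\mu(\mu^2-3\mu+3-W)$. Its
other two eigenvalues are $\frac32\pm\sqrt{W-3/4}$, and they lie
strictly between $1$ and $2$. Hence $G$ is positive semidefinite, of
rank $1+12\times2=25$.

The test is performed on the state
\begin{equation}
\ket{\psi}=\frac{1}{\sqrt{13}}\sum_j\ket{u_{r,j}} .
\end{equation}
The right side is the same for all $r$, because the three unit vectors
it defines have inner products $\sum_tw_r(t)=1$. Every event has
probability $1/13$, so $\mathcal{S}_3=3$. This completes the proof of
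Eqn.~(\ref{eq:s3}) in dimension 25.

Now rotate the state to
$\cos\frac\theta2\ket{\psi}+\sin\frac\theta2\ket{\phi}$, where
$\ket{\phi}$ is any unit vector of the 25-dimensional space orthogonal
to $\ket{\psi}$. The sum of the 39 projectors has eigenvalue $3$ on
$\ket{\psi}$, and its other eigenvalues were just shown to exceed $1$.
Hence
\begin{equation}
\mathcal{S}_3>2+\cos\theta\qquad(0<\theta\leq180^\circ).
\end{equation}
The violation survives up to and including $\theta=90^\circ$, whatever
the direction $\ket{\phi}$. For the particular rotations studied in
Ref.~\cite{singh}, the two violations end at $90^\circ$ and at about
$70^\circ$.

\section{Concluding Remarks}
\label{sec:concl}
We have shown that the lowest NCHV bound for $n\geq3$ complete
measurements is exactly $3$. Four measurements are therefore necessary
and sufficient for a fully contextual test of the
form~(\ref{eq:general}) that works in every state, and a KS set can
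consist of four bases. Each of these bases is read out with at most
seven gates, acting on three of the six qubits. For a chosen state
three measurements suffice~\cite{liu}, and we have shown that the
smallest register that supports them has five qubits.

The bases also have a use in communication. Cubitt {\em et
al.}~\cite{cubitt} showed that if the inputs of a classical channel
are the vectors of $n$ orthonormal bases, and two inputs can be
confused exactly when they are orthogonal, then shared entanglement
lets one use of the channel carry $n$ messages without error. Without
entanglement the number is $\alpha$. Section~\ref{sec:many} thus gives
channels that carry only three messages unassisted, and arbitrarily
many with entanglement.

The exact minimal dimensions remain open. The minimum lies between 17
and 25 for three measurements on a chosen state, and between 17 and 64
for four complete measurements. For $n$ complete measurements with
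NCHV bound $3$ it grows at least as $n^3$ and at most as $n^6$. An
experiment would need only five or six qubits, and its main task would
be to certify the orthogonality relations between different
measurements.

\end{document}
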